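\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\ph}{\hat p}
\newcommand{\om}{\omega}

\title{An Elementary Proof of Moment Continuation Criteria for the 3D Relativistic Vlasov-Maxwell System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Patel proved that a solution of the three-dimensional relativistic Vlasov-Maxwell system without compact momentum support can be continued as long as $\|p_0^\theta f\|_{L^1_xL^1_p}$ is bounded for some $\theta>3$. We give a short proof from the Glassey-Strauss formula, the energy inequality on light cones, and the inequalities of H\"older and Gronwall. It uses no Strichartz estimates, no $L^p$-improving bounds for spherical averages, and no propagation of moments. The argument works for $\|p_0^\theta f\|_{L^r_xL^1_p}$ whenever $1\le r\le2$ and $\theta>\frac7{2r}-1$. It therefore lowers the threshold $3$ to $\frac52$, and it also contains Patel's criterion $\theta>\frac{18}{5r}-1$ for compactly supported data. His third criterion, on moving planes, follows in a few more lines and needs no continuity of the planes.
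\end{abstract}

\section{Introduction}

A collisionless plasma of one species is described by a density $f(t,x,p)\ge0$ and fields $E(t,x)$, $B(t,x)$, with $x,p\in\R^3$. Writing $p_0=\sqrt{1+|p|^2}$ and $\ph=p/p_0$, they obey the relativistic Vlasov-Maxwell system
\begin{gather}
\partial_tf+\ph\cdot\nabla_xf+(E+\ph\times B)\cdot\nabla_pf=0,\label{vlasov}\\
\partial_tE=\nabla\times B-j,\qquad \partial_tB=-\nabla\times E,\\
\nabla\cdot E=\rho,\qquad\nabla\cdot B=0,\label{constraints}
\end{gather}
where $\rho=4\pi\int f\,dp$ and $j=4\pi\int\ph f\,dp$. The initial data $(f_0,E_0,B_0)$ satisfy $f_0\ge0$ and \eqref{constraints}.

\subsection{Notation}

We write $K=(E,B)$ and $K_0=(E_0,B_0)$. For $\om\in\Sp$, the subscript $\perp$ denotes the part of a vector orthogonal to $\om$. We set
\[
u=p_0+p\cdot\om,\qquad G=E-\om\times B,\qquad K_g=\big(|G|^2+(\om\cdot B)^2\big)^{1/2},
\]
\[
\sigma(t,x,\om)=\int\frac fu\,dp,\qquad \sigma_{-1}(t,x)=\sup_{\om}\sigma(t,x,\om),\qquad n(t,x)=\int\frac f{p_0}\,dp.
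\]
Since $p_0-|p|=(p_0+|p|)^{-1}$ and $|\ph|<1$, we have
\begin{equation}\label{basic}
\frac1{2p_0}\le u\le2p_0,\qquad |\om+\ph|^2\le2(1+\ph\cdot\om)=\frac{2u}{p_0}.
\end{equation}
Integrals over backward light cones are written without the area factor:
\[
\int_{C_{t,x}}g=\int_0^t\int_{\Sp}g\big(s,x+(t-s)\om,\om\big)\,d\om\,ds .
\]
A solution on $[0,T)$, $T<\infty$, is fixed throughout. The constants in $\lesssim$ may depend on this solution, on $T$ and on the exponents. They are uniform in time, in position, and over characteristics.

\subsection{Preliminaries}

Let $w_3=p_0^{3/2}\log(1+p_0)$ and $[g]_R(x,p)=\sup\{|g(x+y,p+w)|:|y|+|w|\le R\}$. We consider the two classes of data used in \cite{Patel}.

\smallskip\noindent\textbf{Class (A).} For some $D\ge4$ and every $R>0$,
\begin{gather}
\|K_0\|_{H^D}+\sum_{k\le D}\|w_3\nabla^k_{x,p}f_0\|_{L^2_{x,p}}<\infty,\qquad
\big\|p_0^3[f_0]_R\big\|_{L^\infty_xL^1_p}<\infty,\label{A1}\\
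\big\|p_0^3[\nabla_{x,p}f_0]_R+w_3^2[\nabla_{x,p}f_0]_R^2+p_0[\nabla^2_{x,p}f_0]_R\big\|_{L^\infty_xL^1_p}<\infty.\notag
\end{gather}
\textbf{Class (B).} $K_0\in H^5(\R^3)$, and $f_0\in H^5(\R^6)$ has compact support. Such data also satisfy \eqref{A1}.

\smallskip
A solution on $[0,T)$ means the one given by the local theory, whose Sobolev norms are bounded on each $[0,T']$ with $T'<T$. In particular $K$ is bounded in $L^3_x\cap L^\infty_x$ on $[0,T']$. The density is constant along the characteristics
\[
\dot X=\hat V,\qquad \dot V=E(t,X)+\hat V\times B(t,X),
\]
and $V_0=\sqrt{1+|V|^2}$ satisfies $\dot V_0=\hat V\cdot E(t,X)$. Hence $f(t)\le[f_0]_R$ on $[0,T']$ for some $R$, so $\int p_0^3f\,dp$ is bounded there.

We need two consequences of \eqref{A1}:
\begin{equation}\label{data}
p_0^3f_0\in L^\infty_{x,p},\qquad h:=|K_0|+|\nabla K_0|+\int p_0f_0\,dp\in L^3_x\cap L^\infty_x .
\end{equation}
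For the first, note that $q_0^3f_0(y,q)\le8p_0^3[f_0]_2(x,p)$ when $|x-y|\le1$ and $|p-q|\le1$, and integrate in $p$. For the second, use Sobolev embedding for $K_0$, and
\[
\int p_0f_0\,dp\le\Big(\int f_0\,dp\Big)^{2/3}\Big(\int p_0^3f_0\,dp\Big)^{1/3}.
\]
Here $\int f_0\,dp\in L^2_x\cap L^\infty_x$, because $w_3^{-1}\in L^2_p$.

The fields are given by the Glassey-Strauss formula (\cite[Theorem 3]{GS}; see \cite[Part II, Section 4]{LS2} for class (A)). With $F=E+\ph\times B$ and $e=(F\cdot\nabla_p)\frac{\om+\ph}{1+\ph\cdot\om}$, it reads
\begin{equation}\label{GSformula}
\begin{aligned}
E(t,x)&=E_{\rm lin}-\int_{C_{t,x}}\int\Big(\frac{\om+\ph}{u^2}+(t-s)e\Big)f\,dp,\\
B(t,x)&=B_{\rm lin}+\int_{C_{t,x}}\int\om\times\Big(\frac{\om+\ph}{u^2}+(t-s)e\Big)f\,dp.
\end{aligned}
\end{equation}
The term $K_{\rm lin}=(E_{\rm lin},B_{\rm lin})$ is the sum of the free wave with data $(K,\partial_tK)|_{t=0}$ and
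\[
t\int_{\Sp}\int\frac{\big((\ph\cdot\om)\ph-\om,\ \om\times\ph\big)}{1+\ph\cdot\om}\,f_0(x+t\om,p)\,dp\,d\om .
\]
This kernel is $O(p_0)$ by \eqref{basic}. Kirchhoff's formula then gives $|K_{\rm lin}(t,x)|\lesssim\int_{\Sp}h(x+t\om)\,d\om$, so
\begin{equation}\label{lin}
\|K_{\rm lin}(t)\|_{L^3_x}+\|K_{\rm lin}(t)\|_{L^\infty_x}\lesssim1 .
\end{equation}

\subsection{Previous Results}

As in \cite{Patel}, our starting point is the following pair of basic criteria.

\begin{thm}\label{known}
Consider a solution on $[0,T)$.
\begin{itemize}
\item[(A)] \emph{(Luk-Strain \cite[Part II, Theorem 1.4 and Remark 1.5]{LS2}.)} Suppose the data are in class (A) and $\int_0^T|K(t,X(t))|\,dt$ is bounded uniformly over all characteristics. Then the solution extends uniquely to some $[0,T+\epsilon]$, with $K\in L^\infty_tH^D_x$ and $f\in L^\infty_tH^D(w_3^2\,dp\,dx)$.
\item[(B)] \emph{(Glassey-Strauss \cite{GS}, in the form \cite[Theorem 1.1]{LS1}.)} Suppose the data are in class (B) and the momentum support of $f$ is bounded on $[0,T)$. Then the solution extends uniquely in $C^1$ to some $[0,T+\epsilon]$.
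\end{itemize}
\end{thm}

We say that the solution \emph{continues past $T$} when the conclusion for its class holds. In either class it suffices that $K$ be bounded on $[0,T)\times\R^3$.

Several authors have derived continuation from the moment condition
\begin{equation}\label{hyp}
\sup_{t<T}\|p_0^\theta f(t)\|_{L^r_xL^1_p}<\infty .
\end{equation}
In class (A), Luk-Strain \cite{LS2} reached $\theta>5$ for $r=1$. Patel \cite[Theorem 6]{Patel} reached $\theta>3$, assuming also that $p_0^Nf_0\in L^1_{x,p}$ for some $N>5$. His proof combines $L^p$-improving bounds for spherical averages, Strichartz estimates iterated over a partition of $[0,T)$, and an induction on the order of the moments.

For compactly supported data, Kunze \cite{Kunze} obtained $\theta>\frac4r-1$ and Patel \cite[Theorem 7]{Patel} obtained $\theta>\frac{18}{5r}-1$, for $1\le r\le2$. Both use Strichartz estimates. Luk-Strain \cite{LS1} showed that it is enough to bound the projection of the momentum support on a fixed plane, and Patel \cite[Theorems 9 and 10]{Patel} let the plane move uniformly continuously.

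A recent preprint of OpenAI \cite{OpenAI} establishes global existence for $f_0\in C_c^\infty$ by a much longer argument. That theorem does not cover class (A), and we do not use it.

\subsection{Main Results}

\begin{thm}\label{main}
Let the data be in class (A) or (B). If \eqref{hyp} holds for some $1\le r\le2$ and $\theta>\frac7{2r}-1$, then the solution continues past $T$.
\end{thm}

Class (A) with $r=1$ gives \cite[Theorem 6]{Patel}, for all $\theta>\frac52$ and without the extra initial moment. Class (B) gives \cite[Theorem 7]{Patel}, since $\frac72<\frac{18}5$.

\subsubsection{Outline of Proof}

In place of the size of the momentum support we use
\[
P(t)=2+\sup\big\{p_0f(s,x,p)^{1/3}:\ 0\le s\le t,\ x,p\in\R^3\big\}.
\]
With this choice, non-compact data are no harder than compact data. We prove, for some $b>3$, some $\lambda<\frac56$ and every $\epsilon>0$, that
\[
\|\sigma_{-1}\|_{L^b_x}\lesssim P^{\lambda},\qquad
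\|K\|_{L^3_x}\lesssim P^{\frac16+\epsilon},\qquad
P\lesssim1+\sup_t\big(1+\|K\|_{L^3_x}\big)\|\sigma_{-1}\|_{L^b_x}.
\]
Together these bound $P$. Two observations remove the harmonic analysis from the middle estimate. First, the energy flux of the \emph{particles} controls $n$ on every light cone, so $K$ satisfies a pointwise Gronwall inequality. Second, $\sigma$ is much smaller on average over $\om$ than its supremum $\sigma_{-1}$. Minkowski's inequality is then enough.

Several ingredients are due to others, and we reprove them. The plan of bounding a Lebesgue norm of $K$ and then integrating along characteristics is that of \cite{LS2,Kunze,Patel}, and Lemma \ref{holder} is a variant of H\"older estimates in \cite{Kunze,Patel}. The use of the flux of $K_g$ comes from Glassey-Schaeffer \cite{GSch} and Luk-Strain \cite{LS1}. The bound on $e$ in Lemma \ref{kernel} appears in \cite[Section 3]{OpenAI}, and has a two-dimensional counterpart in \cite{GSch} and \cite[Part I]{LS2}. The change of variables and the use of $e\perp\om$ in Section \ref{secP} are Pallard's \cite{Pallard1,Pallard2}. Pointwise momentum decay as a substitute for compact support goes back to \cite{GS2}.

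\medskip
Our second result concerns the momentum support $S(t)=\{p:f(t,x,p)\ne0\text{ for some }x\}$.

\begin{thm}\label{planes}
Let the data be in class (B), and let $a\in L^1(0,T)$. Suppose that for each $t<T$ the orthogonal projection of $S(t)$ on some plane has area at most $a(t)$. Then the solution continues past $T$.
\end{thm}

In \cite[Theorems 9 and 10]{Patel} the projection has polar radius at most $\kappa(t,\gamma)$, and the hypotheses include $\int_0^T\|\kappa(t,\cdot)\|_{L^4_\gamma}^2\,dt<\infty$. So Theorem \ref{planes} applies there, with $a(t)=\frac12\|\kappa(t,\cdot)\|_{L^2_\gamma}^2$.

\section{Estimates on the Light Cone}

\begin{lemma}\label{kernel}
The kernels in \eqref{GSformula} satisfy
\[
\frac{|\om+\ph|}{u^2}\le\frac2u,\qquad e\cdot\om=0,\qquad |e|\le\frac{4K_g}u+\frac{|B|}{p_0}\lesssim\frac{|K|}u .
\]
\end{lemma}

\begin{proof}
The first and last inequalities follow from \eqref{basic}. Since $\frac{\om+\ph}{1+\ph\cdot\om}=\om+\frac{p_\perp}u$ and $\nabla_pu=\om+\ph$,
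\[
e=\frac{F_\perp}u-\frac{(\om+\ph)\cdot F}{u^2}\,p_\perp ,
\]
which is orthogonal to $\om$. Now $F=G+(\om+\ph)\times B$ and $\om+\ph=\frac u{p_0}\om+\ph_\perp$. Therefore
\[
(\om+\ph)\cdot F=(\om+\ph)\cdot G,\qquad F_\perp=G_\perp+\frac u{p_0}\,\om\times B+(\om\cdot B)\,\ph_\perp\times\om .
\]
The first term of $e$ is thus at most $2K_g/u+|B|/p_0$. As $|p_\perp|\le p_0|\om+\ph|$, the second is at most $2|G|/u$ by \eqref{basic}.
\end{proof}

\begin{lemma}\label{flux}
For all $(t,x)$ we have $\displaystyle\int_{C_{t,x}}(t-s)^2\Big(K_g^2+\int uf\,dp\Big)\lesssim1$.
\end{lemma}

\begin{proof}
Let $\mathcal E=\frac12|K|^2+4\pi\int p_0f\,dp$ and $\mathcal S=E\times B+4\pi\int pf\,dp$. The system implies the energy identity $\partial_t\mathcal E+\nabla\cdot\mathcal S=0$. Integrating it over the solid cone gives
\[
\int_{C_{t,x}}(t-s)^2(\mathcal E+\om\cdot\mathcal S)=\int_{|y-x|\le t}\mathcal E(0,y)\,dy\lesssim1 .
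\]
Expanding $|G|^2$ shows that $\mathcal E+\om\cdot\mathcal S=\frac12K_g^2+4\pi\int uf\,dp$.
\end{proof}

\section{Moment Bounds}

In Sections 3--5 we assume the hypotheses of Theorem \ref{main}. We fix $t_*<T$, write $P=P(t_*)$, and consider only times in $[0,t_*]$. No constant depends on $t_*$.

Because $f$ is constant along characteristics and $p_0^3f_0$ is bounded,
\begin{equation}\label{Pwork}
P\lesssim1+\sup|V_0(t)-V_0(0)|,
\end{equation}
where the supremum is over $t\le t_*$ and all characteristics. In particular $P$ is finite. Combining $f\le\|f_0\|_\infty$ with $f\le(P/p_0)^3$ gives
\begin{equation}\label{decay}
f\lesssim(P/p_0)^\kappa\qquad(0\le\kappa\le3).
\end{equation}

For fixed $\om$, let $\varphi$ be the angle of $p$ around $\om$. Then $dp=p_0\,dp_0\,du\,d\varphi$, with $u$ in the range \eqref{basic}. Hence
\begin{equation}\label{pint}
\int\frac{dp}{p_0^{\gamma}u}\le2\pi\int_1^\infty p_0^{1-\gamma}\log(4p_0^2)\,dp_0<\infty\qquad(\gamma>2).
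\end{equation}
For fixed $p$ we have $\int_{\Sp}u^{-1}d\om=\frac{4\pi}{|p|}\log(p_0+|p|)$. Since $u^{-1}\le2p_0$, this gives
\begin{equation}\label{omint}
\int_{\Sp}u^{-r}\,d\om\lesssim p_0^{r-2}\log(2p_0).
\end{equation}

\begin{lemma}\label{nlemma}
For every $\om$ we have $n^2\lesssim\log P\int uf\,dp$.
\end{lemma}

\begin{proof}
Let $R>0$ and split the integral defining $n$ at $u=R/p_0$. By \eqref{decay},
\[
n\lesssim\int_1^\infty\min\Big\{1,\frac{P^3}{p_0^3}\Big\}\frac R{p_0}\,dp_0+\frac1R\int uf\,dp\lesssim R\log P+\frac1R\int uf\,dp .
\]
Now optimize in $R$.
\end{proof}

\begin{lemma}\label{holder}
If $q\ge\frac32$, $0\le\lambda\le1$ and $\alpha>(2-\lambda)q-2$, then $\displaystyle\sigma^q\lesssim P^{\lambda q}\int\frac{p_0^\alpha f}u\,dp$.
\end{lemma}

\begin{proof}
H\"older's inequality gives
\[
\sigma^q\le\Big(\int\frac{p_0^{-\alpha/(q-1)}f}u\,dp\Big)^{q-1}\int\frac{p_0^\alpha f}u\,dp .
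\]
In the first factor use \eqref{decay} with $\kappa=\frac{\lambda q}{q-1}\le3$, and then \eqref{pint} with $\gamma=\frac{\lambda q+\alpha}{q-1}>2$.
\end{proof}

\begin{prop}\label{sigma}
There are $b\in(3,6)$ and $\lambda\in(0,\frac56)$ such that
\[
\|\sigma_{-1}(t)\|_{L^b_x}\lesssim P^\lambda,\qquad\|\sigma(t)\|_{L^3_{x,\om}}\lesssim P^{1/6}.
\]
\end{prop}

\begin{proof}
Let $m=\int p_0^\theta f\,dp$, which is bounded in $L^r_x$ by \eqref{hyp}. Since $r(1+\theta)>\frac72=(2-\frac56)\cdot3$, we can choose $b$ and $\lambda$ in the stated ranges with $(2-\lambda)b<r(1+\theta)$. Apply Lemma \ref{holder} with $q=b/r$ and $\alpha=\theta-1$, and use $u^{-1}\le2p_0$. This gives $\sigma_{-1}^b\lesssim P^{\lambda b}m^r$, and the first bound follows.

Next choose $\alpha$ with $\frac{11}{2r}-2<\alpha<\theta-1+\frac2r$, which is possible because $\theta>\frac7{2r}-1$. Apply Lemma \ref{holder} with $q=3/r$ and with $\frac16$ in place of $\lambda$. By Minkowski's inequality and \eqref{omint},
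\[
\|\sigma^{3/r}\|_{L^r_\om}\lesssim P^{\frac1{2r}}\int p_0^{\alpha+1-\frac2r}\log(2p_0)\,f\,dp\lesssim P^{\frac1{2r}}m .
\]
Thus $\int_{\Sp}\sigma^3\,d\om\lesssim P^{1/2}m^r$, and the second bound follows.
\end{proof}

\section{Bounds on $|K|$}

By \eqref{GSformula} and Lemma \ref{kernel},
\[
|K(t,x)|\lesssim|K_{\rm lin}(t,x)|+\int_{C_{t,x}}\Big(\sigma+(t-s)K_g\,\sigma+(t-s)\,n\,|K|\Big).
\]
Lemmas \ref{flux} and \ref{nlemma} give $\int_{C_{t,x}}(t-s)^2K_g^2\lesssim1$ and $\int_{C_{t,x}}(t-s)^2n^2\lesssim\log P$. The Cauchy-Schwarz inequality therefore yields the pointwise estimate
\begin{equation}\label{key}
|K(t,x)|^2\lesssim|K_{\rm lin}(t,x)|^2+\int_{C_{t,x}}\sigma^2+\log P\int_{C_{t,x}}|K|^2 .
\end{equation}

\begin{prop}\label{field}
For every $\epsilon>0$ we have $\|K(t)\|_{L^3_x}\lesssim P^{\frac16+\epsilon}$.
\end{prop}

\begin{proof}
Let $Y(t)=\|K(t)\|_{L^3_x}^2$ and take the $L^{3/2}_x$ norm of \eqref{key}. For fixed $s$ and $\om$, the integrands are translates in $x$ of $\sigma^2(s,\cdot,\om)$ and $|K|^2(s,\cdot)$. So Minkowski's inequality, \eqref{lin} and Proposition \ref{sigma} give
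\[
Y(t)\lesssim1+\int_0^t\int_{\Sp}\|\sigma(s,\cdot,\om)\|_{L^3_x}^2\,d\om\,ds+\log P\int_0^tY\,ds\le CP^{1/3}+C\log P\int_0^tY\,ds,
\]
and hence $Y(t)\le C_0P^{1/3}+C_0\log P\int_0^tY\,ds$ with $C_0$ independent of $t_*$. Fix $T_0\in[0,T)$ with $C_0(T-T_0)\le2\epsilon$. On $[0,T_0]$ the function $Y$ is bounded, so there is nothing to prove, and this interval contributes $O(\log P)$ to the right side. For $T_0\le t\le t_*$, Gronwall's inequality gives $Y(t)\lesssim P^{1/3}e^{C_0(t-T_0)\log P}\le P^{\frac13+2\epsilon}$.
\end{proof}

\section{Bounding $P(T)$}\label{secP}

Fix a characteristic $(X,V)$ and a time $t$. For $0\le s<\tau\le t$ and $\om\in\Sp$, put
\[
y=X(\tau)+(\tau-s)\om,\qquad J=(\tau-s)^2\big(1+\hat V(\tau)\cdot\om\big).
\]
For fixed $s$, the map $(\tau,\om)\mapsto y$ has Jacobian $J$. It is injective because $|\dot X|<1$ makes $\tau-s-|y-X(\tau)|$ strictly increasing in $\tau$ for each fixed $y$. Thus, for $g\ge0$,
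\begin{equation}\label{change}
\int_s^t\int_{\Sp}g(y)\,J\,d\om\,d\tau\le\int_{\R^3}g\,dy .
\end{equation}
Also, $\int_{\Sp}(1+v\cdot\om)^{-\gamma}d\om$ is bounded uniformly in $|v|<1$ when $0<\gamma<1$. Therefore
\begin{equation}\label{Jint}
\int_s^t\int_{\Sp}J^{-\gamma}\,d\om\,d\tau\lesssim1\qquad(0<\gamma<\tfrac12).
\end{equation}

Insert \eqref{GSformula} into $\dot V_0=\hat V\cdot E$. By Lemma \ref{kernel} we have $e\perp\om$, so \eqref{basic}, applied to $V$, gives
\[
(\tau-s)|\hat V\cdot e|=(\tau-s)|(\om+\hat V)\cdot e|\lesssim\sqrt J\,\frac{|K|}u .
\]
Using \eqref{lin} and Fubini's theorem, we obtain
\begin{equation}\label{work}
|V_0(t)-V_0(0)|\lesssim1+\int_0^tI(s)\,ds,\qquad
I(s)=\int_s^t\int_{\Sp}\big(1+\sqrt J\,|K(s,y)|\big)\,\sigma(s,y,\om)\,d\om\,d\tau .
\end{equation}
The moment condition \eqref{hyp} was not used in deriving \eqref{change}--\eqref{work}.

\begin{proof}[Proof of Theorem \ref{main}]
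Take $b$ and $\lambda$ from Proposition \ref{sigma}. The integrand of $I(s)$ is at most
\[
\big(J^{\frac1b}\sigma_{-1}\big)\,J^{-\frac1b}+\big(J^{\frac1b}\sigma_{-1}\big)\big(J^{\frac13}|K|\big)\,J^{\frac16-\frac1b}.
\]
Apply H\"older's inequality in $(\tau,\om)$, with exponents $(b,\frac b{b-1})$ to the first term and $(b,3,\frac{3b}{2b-3})$ to the second. The factors in parentheses are controlled by \eqref{change}. The remaining factors are controlled by \eqref{Jint} with $\gamma=\frac1{b-1}$ and $\gamma=\frac{6-b}{4b-6}$, both of which lie in $(0,\frac12)$. Hence
\[
I(s)\lesssim\big(1+\|K(s)\|_{L^3_x}\big)\|\sigma_{-1}(s)\|_{L^b_x}.
\]
By \eqref{Pwork}, \eqref{work} and Propositions \ref{sigma} and \ref{field},
\[
P\lesssim1+P^{\frac16+\epsilon+\lambda}.
\]
For small $\epsilon$ the exponent is less than $1$. Since $P$ is finite, $P(t_*)$ is bounded independently of $t_*<T$.

Now \eqref{decay} and \eqref{pint}, with $\kappa=\gamma=3$, give $\sigma\lesssim1$. So \eqref{key} becomes
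\[
\|K(t)\|_{L^\infty_x}^2\lesssim1+\int_0^t\|K(s)\|_{L^\infty_x}^2\,ds .
\]
By Gronwall's inequality $K$ is bounded on $[0,T)\times\R^3$, and Theorem \ref{known} applies.
\end{proof}

\section{Proof of Theorem \ref{planes}}

Let $P_*(t)$ be the supremum of $p_0$ over $\{0\}\cup\bigcup_{s\le t}S(s)$, which is finite for $t<T$. The set $S(s)$ lies in a cylinder with base area at most $a(s)$ and height $2P_*(s)$. Moreover
\[
\sigma(s,y,\om)\le\Sigma(s,\om):=\|f_0\|_\infty\int_{S(s)}\frac{dp}u .
\]
Direct integration gives $\int_{\Sp}u^{-2}d\om=4\pi$ for every $p$. By Minkowski's inequality,
\[
\|\Sigma(s,\cdot)\|_{L^2_\om}\lesssim|S(s)|\le2a(s)P_*(s).
\]
Apply the Cauchy-Schwarz inequality to $I(s)$, and use \eqref{change} and conservation of energy:
\[
I(s)\lesssim\big(1+\|K(s)\|_{L^2_x}\big)\|\Sigma(s,\cdot)\|_{L^2_\om}\lesssim a(s)P_*(s).
\]
Then \eqref{work} gives $P_*(t)\lesssim1+\int_0^ta(s)P_*(s)\,ds$. By Gronwall's inequality $P_*$ is bounded on $[0,T)$, and Theorem \ref{known}(B) applies. \qed

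\end{document}
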